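\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\git}{/\!/}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Representations of the modular group into the isometries of
$\mathrm{SL}_n(\R)/\SO(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
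\maketitle

\begin{abstract}
For every $n\geq3$ we decide which components of the variety of characters of
$\mathrm{PSL}_2(\Z)$ in the isometry group of $\mathrm{SL}_n(\R)/\SO(n)$ are
contractible. All of them are contractible if and only if $n\leq7$. For every
odd $n$ we also list the components that are topological manifolds and find
their homeomorphism types. The case $n=3$ is a theorem of Porti.
\end{abstract}

\section{Introduction}

Consider the modular group and the symmetric space
\[
\Gamma=\mathrm{PSL}_2(\Z)\cong\langle a,b\mid a^2=b^3=1\rangle,\qquad
X_n=\mathrm{SL}_n(\R)/\SO(n),\quad n\geq3.
\]
The isometry group of $X_n$ is
$G=\mathrm{PGL}_n(\R)\rtimes\langle\iota\rangle$, where the inversion $\iota$
at the base point $x_0$ acts on matrices by $g\mapsto(g^{\T})^{-1}$. We study
the variety of characters $\cX(\Gamma,G)$, the space of closed conjugation
orbits in $\hom(\Gamma,G)$. For $n=3$, Porti \cite[Theorem~1.1]{Porti} proved
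that the components which are not points are homeomorphic to
$[0,1]\times[0,+\infty)$, $\R^3$ and $\R^3$. Our aim is to determine how much
of this picture persists for arbitrary $n$.

We first label the components. Up to conjugacy, $\rho(b)$ is represented by a
matrix $\beta\in\OO(n)$ with $\beta^3=1$. Let $r$ be the dimension of its fixed
subspace and write
\[
n=r+2m.
\]
Up to conjugacy, $\rho(a)$ is either $\alpha$ or $\alpha\iota$, where
$\alpha\in\OO(n)$ is defined up to sign and $\alpha^2=\pm1$. We call the
component \emph{inner} in the first case and \emph{outer} in the second. In both
cases we say that it has
\begin{itemize}
\item \emph{real type} $(p,q;r,m)$, if $\alpha^2=1$ and the eigenspaces of
$\alpha$ have dimensions $p\leq q$;
\item \emph{complex type} $(r,m)$, if $\alpha^2=-1$.
\end{itemize}
The components $\cX_0$, $\cX_1$, $\cX_2$ of \cite{Porti} are, in this order,
inner of type $(1,2;1,1)$, outer of type $(0,3;1,1)$, and outer of type
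$(1,2;1,1)$.

\begin{Theorem}\label{Thm:contractible}
Let $n\geq 3$. Every component of $\cX(\Gamma,G)$, inner or outer, is simply
connected.
\begin{enumerate}[(a)]
\item A component of real type is contractible if and only if
\[
p\leq\max(r,m)\qquad\text{or}\qquad(p,q;r,m)=(3,3;2,2).
\]
\item A component of complex type is contractible if and only if
\[
r\leq2,\qquad\text{or}\qquad r\geq2m,\qquad\text{or}\qquad
(r,m)\in\{(4,3),(4,4)\}.
\]
\end{enumerate}
Every other component has nonzero homology with coefficients in $\Z/2$ in
degree
\begin{equation}\label{eqn:D}
D=\begin{cases}
pq-\frac{r(r-1)}2-m^2&\text{in real type,}\\[3pt]
\frac n2\left(\frac n2-1\right)-\frac{r(r-1)}2-m^2&\text{in complex type.}
\end{cases}
\end{equation}
\end{Theorem}

Next we turn to homeomorphism types. Write
$\R^d_+=\R^{d-1}\times[0,+\infty)$. Components with $m=0$, and inner components
with $p=0$, are points; we call them \emph{trivial}.

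\begin{Theorem}\label{Thm:manifolds}
Consider a nontrivial component of real type with $r\geq1$. (When $n$ is odd,
every nontrivial component is of this kind.) It is a topological manifold,
possibly with boundary, if and only if it occurs in the following table, which
gives its homeomorphism type.
\[
\begin{array}{l|l|l}
\text{inner}&p=1&\R^2_+\\
&p\geq2,\ m=1&\R^3_+\\
&p=2,\ m\geq2,\ r=1&\R^4\\
&p=2,\ m\geq2,\ r\geq2&\R^5_+\\ \hline
\text{outer}&m=1,\ n=3&\R^3\\
&m=1,\ (p,q)=(2,3)&\R^3\times[0,1]\\
&m=1,\ n\geq4,\ p\leq3,\ (p,q)\neq(1,3),(2,3)&\R^4_+\\
&m=1,\ p\geq4&\R^4
\end{array}
\]
\end{Theorem}

Since $[0,1]\times[0,+\infty)\cong\R^2_+$, the case $n=3$ of
Theorem~\ref{Thm:manifolds} is Porti's theorem. Our proof does not use it.

\begin{Corollary}
All components of $\cX(\Gamma,G)$ are contractible if and only if $n\leq7$.
All are topological manifolds, possibly with boundary, if and only if $n=3$.
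\end{Corollary}

Indeed, for $n\leq7$ the only real type with $p>\max(r,m)$ is $(3,3;2,2)$, and
non-contractible complex types require $n\geq14$. For $n\geq8$ the type with
$p=\lfloor n/2\rfloor$ and $m=p-1$ is not contractible. For the second
assertion use the outer component $(1,3;2,1)$ if $n=4$, and any outer component
of real type with $m=2$ if $n\geq5$.

\begin{Remark}
For even $n$, the components of complex type and those with $r=0$ are covered
by Theorem~\ref{Thm:contractible} but not by Theorem~\ref{Thm:manifolds}. We do
not determine their homeomorphism types, nor the full homotopy type of the
non-contractible components.
\end{Remark}

The closest earlier work is \cite{Porti}, which studies the relative position
of the fixed point sets of the generators. As noted there, the component
$\cX_1$ had already been described by Schwartz; see
\cite{Schwartz1,Schwartz2}. The reduction to the elliptic locus
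(Proposition~\ref{Prop:retract}) is an argument of Florentino and Lawton
\cite{FL}; see also \cite{CFLO} for real groups. Complex representations of
$\Gamma$ were studied through quivers by Westbury \cite{Westbury} and by
Adriaenssens and Le Bruyn \cite{AL}. The bilinear form of
Section~\ref{Section:noncontractible} is, up to sign, the Euler form of that
theory, and our dimension count is in the spirit of Kac \cite{Kac}.

To prove that a component is not contractible, we show that its elliptic locus
is a manifold away from codimension two, so that it carries a fundamental
class. The homeomorphisms come from Gram matrices. For outer components with
$m=1$, four hypersurfaces of $\R^4$ turn out to be graphs, and each component is
obtained from a region bounded by these graphs.

\paragraph{Organization of the paper:}
Section~\ref{Section:characters} contains the background on the variety of
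characters. Theorem~\ref{Thm:contractible} is proved in
Sections~\ref{Section:contractible} and~\ref{Section:noncontractible}.
Theorem~\ref{Thm:manifolds} is proved in Section~\ref{Section:inner} for inner
components and in Section~\ref{Section:outer} for outer ones.

\section{The variety of characters}\label{Section:characters}

\subsection{Real quotients}

If a group $H$ acts on a space $W$, we write $W\git H$ for the largest
Hausdorff quotient of $W/H$. By its universal property it can be computed in
stages, dividing first by a normal subgroup.

We use the following results of Richardson and Slodowy \cite{RS}. Let a real
reductive algebraic group $H$ act linearly on a Euclidean space, compatibly
with a Cartan decomposition, and let $H_c$ be the corresponding maximal compact
subgroup. Let $W$ be a closed invariant subset, and $\mathcal C\subset W$ the
set of vectors of minimal norm in their orbits. Then $W\git H$ is the space of
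closed orbits, the map $\mathcal C/H_c\to W\git H$ is a homeomorphism, and $W$
deformation retracts onto $\mathcal C$, equivariantly under $H_c$. In
particular $\cX(\Gamma,G)=\hom(\Gamma,G)\git G$, and the quotient of a closed
invariant subset of $W$ is its image in $W\git H$.

We need a topological form of classical invariant theory.

\begin{Lemma}\label{Lemma:FFT}
\begin{enumerate}[(a)]
\item Let $\mathbb F=\R$ or $\C$. The map $(U,U')\mapsto U'U$ identifies the
quotient of
$\hom(\mathbb F^k,\mathbb F^N)\times\hom(\mathbb F^N,\mathbb F^k)$ by
$\GL_N(\mathbb F)$ with the space of $k\times k$ matrices of rank at most $N$.
\item The Gram matrix identifies $(\R^{p,q})^k\git\OO(p,q)$ with the space of
symmetric $k\times k$ matrices having at most $p$ positive and at most $q$
negative eigenvalues.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a) the minimal vectors satisfy $UU^*=U'^*U'$, so
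$(U^*U)^2=(U'U)^*(U'U)$. In (b) they are the pairs $(U_+,U_-)$ with
$U_+U_-^{\T}=0$, so $U_\pm^{\T}U_\pm$ are the positive and negative parts of
the Gram matrix. In both cases the map from $\mathcal C$ is proper and onto,
and its fibers are the $H_c$-orbits.
\end{proof}

\subsection{The elliptic locus}

Let $K=\mathrm{PO}(n)\times\langle\iota\rangle$ be the stabilizer of $x_0$. The
\emph{elliptic locus} is $\hom(\Gamma,K)/K$.

\begin{Proposition}\label{Prop:retract}
The inclusion of the elliptic locus in $\cX(\Gamma,G)$ is a homotopy
equivalence.
\end{Proposition}

\begin{proof}
For $g\in G$ of finite order, let $e^v$ be the transvection that moves $x_0$ to
the nearest point of $\mathrm{Fix}(g)$. The path $e^{-tv}ge^{tv}$,
$t\in[0,1]$, ends in $K$. Applied to both generators, it gives a
$K$-equivariant deformation retraction of $\hom(\Gamma,G)$ onto
$\hom(\Gamma,K)$. In the adjoint representation we have
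$\hom(\Gamma,K)\subset\mathcal C$. Thus both $\hom(\Gamma,K)/K$ and
$\mathcal C/K$ are deformation retracts of $\hom(\Gamma,G)/K$.
\end{proof}

Given a type, let $\tY$ be the space of pairs $(\alpha,\beta)\in\OO(n)^2$ with
the prescribed eigenvalue multiplicities, modulo conjugation by $\OO(n)$. The
centralizer of $\beta$ is
\[
Z_\beta=\OO(r)\times\UU(m),
\]
so $\tY$ is the quotient of the conjugacy class of $\alpha$ by $Z_\beta$. If
$p=q$, or if the type is complex, then $\tau(\alpha,\beta)=(-\alpha,\beta)$
acts on $\tY$, and we put $Y=\tY/\tau$. Otherwise we put $Y=\tY$.

As $\iota$ is central in $K$, the space $Y$ is the elliptic locus of the given
type, both in the inner and in the outer case. It is compact and
semi-algebraic. The space $\tY$ is connected, except in complex type with
$r=0$, where it has two components.

\begin{Lemma}\label{Lemma:pi1}
Every component of $Y$ is simply connected.
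\end{Lemma}

\begin{proof}
We have $Y=\mathcal N/A$, where $\mathcal N$ is the conjugacy class of $\beta$
and $A=\{g\in\OO(n)\mid g\alpha g^{-1}=\pm\alpha\}$. Each component
$\mathcal N_0\cong\SO(n)/(\SO(r)\times\UU(m))$ of $\mathcal N$ is a flag
manifold, hence simply connected.

Every $g\in\OO(n)$ that preserves $\mathcal N_0$ has a fixed point in it. If
$\det g=1$, this holds because $g$ lies in a maximal torus. If $\det g=-1$,
then $r\geq1$ and $\mathcal N_0=\mathcal N$, and $g$ acts as a rotation on
$\lfloor(n-1)/2\rfloor\geq m$ mutually orthogonal planes. So $g$ commutes with
a conjugate of $\beta$.

Simple connectivity is preserved on dividing by a compact connected Lie group
\cite[II.6.3]{Bredon}, and on dividing by a finite group generated by elements
with fixed points \cite{Armstrong}. The lemma follows.
\end{proof}

\subsection{Singular points}

Let $\Gamma_2=\langle b,aba\rangle$ be the subgroup of index two. It is always
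mapped into $\mathrm{PGL}_n(\R)$.

\begin{Lemma}\label{Lemma:singular}
Suppose that $\rho|_{\Gamma_2}$ is absolutely irreducible and that $\rho$
commutes with an involution $\kappa\in G\setminus\mathrm{PGL}_n(\R)$. Let
$\mathfrak q\subset\mathfrak{sl}_n\R$ be the $(-1)$-eigenspace of $\kappa$. If
\[
c=\dim\mathfrak q-\dim\mathfrak q^{\rho(a)}-\dim\mathfrak q^{\rho(b)}\geq3,
\]
then no neighborhood of $[\rho]$ in $\cX(\Gamma,G)$ is a manifold, with or
without boundary.
\end{Lemma}

\begin{proof}
By Schur's lemma the stabilizer of $\rho$ is $\{1,\kappa\}$. The
representations that are absolutely irreducible on $\Gamma_2$ form an open set,
have closed orbits, and $G$ acts properly on them \cite[\S1]{JM}. Near $\rho$
the space $\hom(\Gamma,G)$ is a product of two conjugacy classes, hence smooth.
By the slice theorem a neighborhood of $[\rho]$ is homeomorphic to
$H^1(\Gamma,\mathfrak{sl}_n\R)/\kappa$. The $(-1)$-eigenspace of $\kappa$ is
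$H^1(\Gamma,\mathfrak q)\cong
\mathfrak q/(\mathfrak q^{\rho(a)}\oplus\mathfrak q^{\rho(b)})$, which has
dimension $c$. So the neighborhood is the product of a vector space and the
cone over $\R\mathbb P^{c-1}$. Its local homology has $2$-torsion.
\end{proof}

\section{Contractible components}\label{Section:contractible}

In this section we prove that the types listed in
Theorem~\ref{Thm:contractible} are contractible. By
Proposition~\ref{Prop:retract} and Lemma~\ref{Lemma:pi1}, it suffices to show
that the components of $Y$ are acyclic over $\Z$. The quotient of an acyclic
finite complex by an involution is acyclic \cite[Chapter~III]{Bredon}, so it
also suffices to show this for $\tY$. We use repeatedly that a product with
$[0,+\infty)$ has vanishing compactly supported cohomology $H_c^*$.

\subsection{Real type with $p\leq\max(r,m)$}

An eigenspace of $\alpha$ of dimension $p$ is given by an isometric embedding
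$(L_0,L_1)\colon\R^p\to\R^r\oplus\C^m$, up to $\OO(p)$. The $Z_\beta$-orbit of
the embedding is determined by the Hermitian matrix $P=L_1^*L_1$, because
$L_0^{\T}L_0=1-\operatorname{Re}P$. Hence
\[
\tY\cong\{P\geq0\mid \operatorname{Re}P\leq1,\ \rk P\leq m,\
\rk(1-\operatorname{Re}P)\leq r\}/\OO(p).
\]
If $r\geq p$, the last condition is vacuous and $P\mapsto tP$ contracts $\tY$.
If $m\geq p$, the condition on $\rk P$ is vacuous and
$P\mapsto tP+(1-t)1$ contracts $\tY$.

\subsection{The type $(3,3;2,2)$}

Here $\beta$ fixes $\R^2$ and is given on $\R^4$ by an orthogonal complex
structure. These structures form a space $\mathcal J\cong S^2\sqcup S^2$. Fix
orthonormal bases $f_1,f_2$ of $\R^2$ and $e_0,\dots,e_3$ of $\R^4$. Up to
$\OO(2)\times\OO(4)$, an eigenspace of $\alpha$ is
\[
\Pi=\langle e_0,\ \cos\theta_1\,f_1+\sin\theta_1\,e_1,\
\cos\theta_2\,f_2+\sin\theta_2\,e_2\rangle,\qquad
0\leq\theta_1\leq\theta_2\leq\tfrac\pi2.
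\]
The angles of $\Pi^\perp$ are $\frac\pi2-\theta_2$ and $\frac\pi2-\theta_1$.
So $Y$ maps onto the triangle
$\Delta=\{0\leq\theta_1\leq\theta_2,\ \theta_1+\theta_2\leq\frac\pi2\}$, and
each fiber is the quotient of $\mathcal J$ by the stabilizer of
$\{\Pi,\Pi^\perp\}$. This stabilizer induces on $\R^4$ at least the group
$\Lambda$ of diagonal sign changes, which exchanges the two spheres.

Let $\ell\subset\Delta$ be the arc where $\theta_1=0$ or $\theta_1=\theta_2$.
Over $\ell$ the stabilizer contains a circle that rotates a plane of $\R^4$,
so every fiber is an interval or a point. By the Vietoris--Begle theorem the
preimage of $\ell$ is acyclic.

Over $\Delta\setminus\ell$ the stabilizer of $\Pi$ induces exactly $\Lambda$.
When $\theta_1+\theta_2=\frac\pi2$ we must also divide by an element that
exchanges $\Pi$ and $\Pi^\perp$. Identify $e_0,\dots,e_3$ with the quaternions
$1,\mathbf i,\mathbf j,\mathbf k$. Such an element is right multiplication by
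$\mathbf k$, extended by $f_1\mapsto f_2$, $f_2\mapsto-f_1$. It commutes with
the left multiplications, which form one of the two spheres. Hence it acts
trivially on $\mathcal J/\Lambda$. The preimage of $\Delta\setminus\ell$ is
therefore $\R^2_+\times(\mathcal J/\Lambda)$, which has $H_c^*=0$. Thus $Y$ is
acyclic.

\subsection{Complex type}

Write $r=2k$ and $n=2l$, so that $l=k+m$. Fix $\alpha$, with centralizer
$\UU(l)$, and let $L\subset\C^n$ be one of its eigenspaces. The matrix $\beta$
is determined by its $e^{2\pi i/3}$-eigenspace $V$, which is an arbitrary
isotropic $m$-plane.

Stratify the space of these planes by $\dim(V\cap L)=m-j$, for $0\leq j\leq m$.
This is the Bia\l ynicki-Birula decomposition for the center of $\UU(l)$. The
$j$-th stratum is a $\UU(l)$-equivariant vector bundle over the set of planes
$V_+\oplus V_-$ with $V_+\subset L$, $V_-\subset\bar L$ and $\dim V_-=j$. That
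set is a single orbit, with stabilizer $\UU(m-j)\times\UU(j)\times\UU(k)$. The
fiber is the positive weight part of the tangent space
$\hom(V,V^\perp/V)\oplus\Lambda^2V^*$. So $\tY$ has a filtration by closed
subsets with successive differences
\[
E_j=\bigl(\Lambda^2\C^j\oplus(\C^j\otimes\C^k)\bigr)\big/
\bigl(\UU(j)\times\UU(k)\bigr),\qquad 0\leq j\leq m,
\]
and $E_0$ is a point. If $k=0$, then $E_1$ is also a point, and $E_j$ is an
orthant of positive dimension for $j\geq2$. So both components of $\tY$ are
acyclic. The remaining types of Theorem~\ref{Thm:contractible}(b) follow from
the next lemma.

\begin{Lemma}
Let $j,k\geq1$. Then $H_c^*(E_j;\Z)=0$ if $j\leq k$, if $k=1$, or if $k=2$ and
$j\leq4$.
\end{Lemma}

\begin{proof}
By means of the smallest eigenvalue, the cone of positive semidefinite
Hermitian matrices over $\R$, $\C$ or $\mathbb H$ is equivariantly the product
of the traceless matrices and $[0,+\infty)$. If $j\leq k$, then
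$(\C^j\otimes\C^k)/\UU(k)$ is such a cone, which settles this case.

In the other cases it suffices, by the Leray spectral sequence, to show that
$H_c^*$ vanishes on the fibers of $E_j\to\Lambda^2\C^j/\UU(j)$. The stabilizer
of a skew form is a product of groups $\Sp(e)$, one for each nonzero singular
value, and a group $\UU(e)$ acting on the kernel. This splits $\C^j$ into
blocks. If $k=1$, each factor is transitive on the unit sphere of its block, so
the fiber is an orthant of positive dimension.

Let $k=2$ and $j\in\{3,4\}$. If some block has $e\geq2$, the pairs of vectors
in that block, modulo its group, form a cone of positive semidefinite
$2\times2$ matrices. The fiber then has a factor $[0,+\infty)$.

Otherwise there are exactly two blocks, each with group $\Sp(1)=\SU(2)$ or
$\UU(1)$. The traceless part of the Hermitian Gram matrix and the determinant
give
\[
(\C^2\otimes\C^2)/\SU(2)\cong\R^3\times\C,\qquad
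(\C\otimes\C^2)/\UU(1)\cong\R^3.
\]
The subgroup $\SU(2)\subset\UU(k)$ acts only on the factors $\R^3$, through
$\SO(3)$, and the center of $\UU(k)$ acts only on the factors $\C$. So the
fiber has the factor $(\R^3\times\R^3)/\SO(3)$. This is the cone of positive
semidefinite real $2\times2$ matrices, and we conclude as before.
\end{proof}

\section{Non-contractible components}\label{Section:noncontractible}

Throughout this section we assume that
\begin{equation}\label{eqn:gamma}
r,m\geq1\qquad\text{and}\qquad\gamma:=p-\max(r,m)\geq0,
\end{equation}
where we put $p=q=n/2$ in complex type. The types that are not listed in
Theorem~\ref{Thm:contractible} satisfy \eqref{eqn:gamma} with $\gamma\geq1$.
The case $\gamma=0$ will be used in Sections~\ref{Section:inner}
and~\ref{Section:outer}. The number $D$ of \eqref{eqn:D} is the dimension of
the class of $\alpha$ minus $\dim Z_\beta$, so $\dim\tY\geq D$.

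\subsection{Dimension vectors}

The \emph{dimension vector} $\delta=(p_1,p_2;r_0,r_1,r_2)$ of a pair of unitary
matrices $(\alpha,\beta)$ lists the multiplicities of the two possible
eigenvalues of $\alpha$, and of the eigenvalues $1,e^{\pm2\pi i/3}$ of $\beta$.
Put $|\delta|=p_1+p_2=r_0+r_1+r_2$ and
\[
\langle\delta,\delta'\rangle=|\delta||\delta'|-\sum p_ip_i'-\sum r_jr_j'.
\]
The points of $\tY$ have vector $d=(p,q;r,m,m)$. Complex conjugation
$\delta\mapsto\bar\delta$ preserves both $d$ and the form.

\begin{Lemma}\label{Lemma:form}
Let $0\leq\delta\leq d$ be a dimension vector different from $0$ and $d$. Then
$\langle\delta,d-\delta\rangle\geq1$. If $\gamma\geq1$, then
$\langle\delta,d-\delta\rangle\geq2$.
\end{Lemma}

\begin{proof}
We have $\langle\delta,d\rangle\geq|\delta|\,(n-q-\max(r,m))=\gamma|\delta|$.
In terms of the entries of $d$,
\[
n\langle d,d\rangle=\sum_{i,j}p_ir_j(n-p_i-r_j).
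\]
The terms are nonnegative, and they cannot all vanish, since the three $r_j$
cannot all equal $n/2$. So $\langle d,d\rangle>0$. The form is negative
definite on the hyperplane $|\delta|=0$, hence it is Lorentzian.

Replacing $\delta$ by $d-\delta$ if needed, assume
$\langle\delta,d\rangle\leq\frac12\langle d,d\rangle$. The reverse
Cauchy--Schwarz inequality gives
\[
\langle\delta,\delta\rangle\leq
\langle\delta,d\rangle^2/\langle d,d\rangle\leq\tfrac12\langle\delta,d\rangle,
\]
and $\langle\delta,\delta\rangle<0$ if $\langle\delta,d\rangle=0$. Thus the
integer $\langle\delta,d-\delta\rangle$ is positive and at least
$\gamma|\delta|/2$. This proves the lemma unless $\gamma\geq1$ and
$|\delta|\leq2$. In that case use $\langle\delta,\delta\rangle=-1$ for
$|\delta|=1$, and $\langle\delta,\delta\rangle\leq0$ for $|\delta|=2$.
\end{proof}

\subsection{Reducible representations}

Define a linear function by $\lambda(\delta)=r_0/2$ in real type, and by
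$\lambda(\delta)=-(r_1+r_2)/2$ in complex type. Subtracting the dimension of
the conjugating group from those of the two conjugacy classes, we find:
\begin{itemize}
\item the classes of absolutely irreducible orthogonal pairs with vector
$\varepsilon$ form a manifold of dimension
$\frac12\langle\varepsilon,\varepsilon\rangle+\lambda(\varepsilon)$;
\item the classes of irreducible unitary pairs with vector $\delta$ form a
manifold of dimension $\langle\delta,\delta\rangle+1$.
\end{itemize}
These manifolds may be empty. Notice that
$D=\frac12\langle d,d\rangle+\lambda(d)$.

\begin{Proposition}\label{Prop:reducible}
The set of points of $\tY$ that are not absolutely irreducible has dimension at
most $D-1$ in real type. It has dimension at most $D-2$ for every type not
listed in Theorem~\ref{Thm:contractible}.
\end{Proposition}

\begin{proof}
Decompose such a point into irreducible real summands, repetitions allowed,
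with vectors $\varepsilon_1,\dots,\varepsilon_N$. A summand is either
absolutely irreducible, or it underlies an irreducible unitary pair with vector
$\delta$, and then $\varepsilon=\delta+\bar\delta$. Assign to it the number
\[
e=\tfrac12\langle\varepsilon,d-\varepsilon\rangle
\quad\text{in the first case},\qquad
e=\langle\delta,d-\delta\rangle-1+2\lambda(\delta)
\quad\text{in the second}.
\]
In both cases $e$ is $\frac12\langle\varepsilon,d\rangle+\lambda(\varepsilon)$
minus the dimension of the corresponding manifold above. As
$\sum\varepsilon_i=d$, the points with a given pattern of summands form a set
of dimension at most $D-\sum e_i$. There are finitely many patterns.

Consider real type. By Lemma~\ref{Lemma:form}, $e>0$ in the first case and
$e\geq r_0(\delta)$ in the second. Since $r\geq1$, we get $\sum e_i>0$. If
$\gamma\geq1$, then $e\geq1$ in the first case and $e\geq1+r_0(\delta)$ in the
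second. Thus $\sum e_i\geq2$ when $N\geq2$, and also when $N=1$, because then
$r_0(\delta)=r/2>0$.

Consider a complex type that is not listed, and put $r=2k$. Then either $k=2$
and $m\geq5$, or $3\leq k<m$. Again $e\geq1$ in the first case. In the second
case put $s=r_0(\delta)\leq k$ and $t=r_1(\delta)+r_2(\delta)\leq m$. We have
\[
\langle\delta,d\rangle=s(m-k)+kt,\qquad
\langle\delta,\delta\rangle\leq\tfrac12(s+t)^2-s^2-\tfrac12t^2=st-\tfrac12s^2,
\]
so the integer $e$ satisfies
\[
e\geq t(k-1-s)+s(m-k)+\tfrac12s^2-1.
\]
This gives $e\geq1$ if $0<s<k$, and also if $s=0$ and $t\geq2$. If $s=0$ and
$t=1$, then $\langle\delta,\delta\rangle=-1$ and $e=k-1\geq1$. If $s=k$, then
$e\geq(k-1)m-\frac12k^2-1\geq2$. Since $N=1$ forces $s=k$, we always have
$\sum e_i\geq2$.
\end{proof}

\subsection{Fixed points of $\tau$}

\begin{Proposition}\label{Prop:tau}
Suppose that $\tau$ acts on $\tY$. Its absolutely irreducible fixed points form
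a set of dimension at most $D-1$ in real type, and at most $D-2$ for every type
not listed in Theorem~\ref{Thm:contractible}.
\end{Proposition}

\begin{proof}
Write $r=2k$ and $n=2l$. By \eqref{eqn:gamma}, $1\leq k\leq m$. At a fixed
point some $g\in Z_\beta$ anticommutes with $\alpha$, and $g^2=\pm1$ by Schur's
lemma. Such elements $g$ lie in finitely many conjugacy classes of $Z_\beta$.
The class of $g$ has dimension at most $k^2+m^2/2$ if $g^2=1$, and at most
$k^2-k+m^2/2$ if $g^2=-1$.

The class of $\alpha$ has dimension $l^2$ in real type and $l(l-1)$ in complex
type. Inside it, the matrices that anticommute with $g$ form a copy of $\OO(l)$
if $g^2=1$. If $g^2=-1$, they form a copy of $\UU(l)/\OO(l)$ in real type and
of $\UU(l)/\Sp(l/2)$ in complex type. So their codimension is $l(l-1)/2$,
except in real type with $g^2=1$, where it is $l(l+1)/2$.

The group $Z_\beta$ acts with finite stabilizers on absolutely irreducible
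points. Hence the fixed set has dimension at most $D-\varphi$ in complex type,
and at most $D-\varphi-k$ in real type, where
\[
\varphi=\tfrac12l(l-1)-k^2-\tfrac12m^2=m\left(k-\tfrac12\right)-\tfrac12k(k+1).
\]
We have $\varphi+k\geq k^2/2>0$. This exceeds $1$ for $k\geq2$. For $k=1$ we
have $\varphi+k=m/2$, and the real types with $p=q$ that are not listed have
$m\geq3$. For the complex types that are not listed, $\varphi\geq4$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Thm:contractible}]
Take a type that is not listed; then $D>0$. Let $Y^\circ\subset Y$ be the image
of the absolutely irreducible points that are not fixed by $\tau$. It is open
and is a manifold of dimension $D$. By Propositions~\ref{Prop:reducible}
and~\ref{Prop:tau} its complement has dimension at most $D-2$. In particular
$Y^\circ\neq\emptyset$, as $\dim Y\geq D$. The exact sequence of the pair gives
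\[
H^D(Y;\Z/2)\cong H^D_c(Y^\circ;\Z/2)\neq0,
\]
and we conclude with Proposition~\ref{Prop:retract}.
\end{proof}

\begin{Corollary}\label{Cor:irreducible}
Every real type that satisfies \eqref{eqn:gamma} contains a representation
$\Gamma\to\OO(n)$ whose restriction to $\Gamma_2$ is absolutely irreducible.
\end{Corollary}

\begin{proof}
By the two propositions there is an absolutely irreducible pair
$(\alpha,\beta)$ that is not equivalent to $(-\alpha,\beta)$. By Clifford's
theorem it remains absolutely irreducible on $\Gamma_2$.
\end{proof}

\section{The inner components}\label{Section:inner}

Fix a real type with $p,r,m\geq1$. Let $\cX^+$ be the space of classes of
semisimple pairs $(\alpha,\beta)$ in $\GL_n(\R)$ with the prescribed
multiplicities, where $p$ is the multiplicity of the eigenvalue $1$ of
$\alpha$. The inner component is the quotient of $\cX^+$ by the duality
$\iota$, and also by $\tau$ if $p=q$.

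Let $R$ denote multiplication by $e^{2\pi i/3}$ on $\R^{2m}=\C^m$. Every
conjugate of $\beta$ can be written as
\begin{equation}\label{eqn:beta}
\beta=1+U(R-1)U',\qquad U\colon\R^{2m}\to\R^n,\quad U'\colon\R^n\to\R^{2m},
\quad U'U=1,
\end{equation}
and $(U,U')$ is unique up to $\GL_m(\C)$. Duality replaces $(U,U')$ by
$(U'^{\T},U^{\T})$.

\subsection{The case $m=1$ and $p\geq2$}

Fix $\alpha$ and divide by its centralizer $\GL_p(\R)\times\GL_q(\R)$. By
Lemma~\ref{Lemma:FFT}(a), what remains of $(U,U')$ is the matrix
$F=\frac12U'(1+\alpha)U$. The conditions $\rk F\leq p$ and $\rk(1-F)\leq q$ are
vacuous, so $F$ is an arbitrary real $2\times2$ matrix. Write it as
$F(\zeta)=z\zeta+w\bar\zeta$ on $\C$. The group $\C^*$ fixes $z$ and rotates
$w$. Duality acts by $z\mapsto\bar z$, and $\tau$ by $z\mapsto1-z$. So the
component is $\R\times[0,+\infty)^2$ if $p<q$ and $[0,+\infty)^3$ if $p=q$.
Both are homeomorphic to $\R^3_+$.

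\subsection{The case $p\leq\min(2,m)$}

Here $p<q$. Now fix $\beta$, and let $\pi_0$ and $\pi_1$ be its spectral
projections for the eigenvalues $1$ and $e^{2\pi i/3}$. Write
$\frac12(1+\alpha)=VV'$ with $V\colon\R^p\to\R^n$ and $V'V=1$. Divide by the
centralizer $\GL_r(\R)\times\GL_m(\C)$ of $\beta$. By
Lemma~\ref{Lemma:FFT}(a) we are left with a real matrix $x=V'\pi_0V$ of rank at
most $r$ and an arbitrary complex matrix $V'\pi_1V$, subject to
$x+2\operatorname{Re}(V'\pi_1V)=1$. Putting $y=\operatorname{Im}(V'\pi_1V)$, we
get
\[
\cX^+\cong\{(x,y)\in M_p(\R)^2\mid\rk x\leq r\}\git\GL_p(\R),
\]
and duality acts by $(x,y)\mapsto(x^{\T},-y^{\T})$. If $p=1$, the component is
therefore $\R^2_+$.

Let $p=2$. On traceless matrices the form $-\det$ has signature $(2,1)$, and
$\mathrm{PGL}_2(\R)$ acts as $\SO(2,1)$. A pair of vectors with nondegenerate
span is fixed by a reflection, so $\SO(2,1)$ and $\OO(2,1)$ give the same
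quotient of the space of pairs. By Lemma~\ref{Lemma:FFT}(b), the coordinates on
$\cX^+$ are $\tr x$, $\tr y$, and the Gram matrix $(g_{ij})$ of the traceless
parts of $x$ and $y$. The largest eigenvalue of $(g_{ij})$ must be nonnegative.

If $r\geq2$ there is no other condition, and $\cX^+\cong\R^5_+$, with
coordinates $\tr x$, $\tr y$, $g_{12}$, $g_{11}-g_{22}$ and the largest
eigenvalue. If $r=1$, the condition $\det x=0$ reads $g_{11}=(\tr x)^2/4$, and
it implies the condition on the eigenvalue. Then $\cX^+\cong\R^4$, with
coordinates $\tr x$, $\tr y$, $g_{12}$, $g_{22}$. In both cases duality is the
rotation by $\pi$ of the plane $(\tr y,g_{12})$, so the component is
homeomorphic to $\cX^+$.

\subsection{The case $p\geq3$ and $m\geq2$}

We prove that these components are not manifolds. First we reduce to
\eqref{eqn:gamma}, by intersecting eigenspaces of $\alpha$ and $\beta$.

If $p\geq2m$, every point of $\cX^+$ contains the one-dimensional summands
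$(1,1)$ and $(-1,1)$ at least $p-2m$ and $q-2m$ times. Removing them leaves the
type $(2m,2m;2m,m)$. If $p<2m$, put $r'=\min(r,p)$ and $m'=\min(m,p)$. Every
point contains $(-1,1)$ at least $r-r'$ times, and the two-dimensional summand
$(-1,e^{2\pi i/3})$ at least $m-m'$ times. Removing them leaves
$(p,q';r',m')$, where $q'=r'+2m'-p\geq p$.

In either case the new type satisfies \eqref{eqn:gamma}, $p\geq3$ and $m\geq2$.
Adding the summands back is a continuous bijection between the two spaces
$\cX^+$. It preserves minimal vectors, so it is proper, hence a homeomorphism.
It commutes with duality, and with $\tau$ if the original type has $p=q$.

Take the representation of the new type given by
Corollary~\ref{Cor:irreducible}. It is self-dual and not fixed by $\tau$, so
near it both components are the quotient of $\cX^+$ by duality. It remains to
apply Lemma~\ref{Lemma:singular} to the new type, with $\kappa=\iota$. Here
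$\mathfrak q$ is the space of traceless symmetric matrices, and
\[
c=pq-\tfrac12r(r+1)-m^2+1.
\]
By \eqref{eqn:gamma} we have $r\leq2m$, $pq\geq m(m+r)$ and $pq\geq2mr$. We
check that $c\geq3$:
\begin{itemize}
\item If $r=1$, then $p=m$ and $c=p\geq3$.
\item If $r=m=2$, then $p=q=3$ and $c=3$.
\item If $2\leq r\leq m$ and $m\geq3$, then $c\geq\frac12r(m-1)+1\geq3$.
\item If $m<r\leq2m$, then $c\geq2mr-\frac12r(r+1)-m^2+1$. This bound is
concave in $r$. It equals $\frac12m(m+1)\geq3$ at $r=m+1$, and
$m^2-m+1\geq3$ at $r=2m$.
\end{itemize}
This proves Theorem~\ref{Thm:manifolds} for inner components.

\section{The outer components}\label{Section:outer}

\subsection{Gram matrices}

In real type, $\rho(a)$ is the polarity $g\mapsto Q^{-1}(g^{\T})^{-1}Q$ of a
symmetric form $Q$ of signature $(p,q)$. Its centralizer in $G$ is generated by
$\OO(Q)$, by $\rho(a)$ itself and, if $p=q$, by a matrix that carries $Q$ to
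$-Q$. Write $\beta$ as in \eqref{eqn:beta}. The columns of $U$ and of
$Q^{-1}U'^{\T}$ have Gram matrix
\[
M=\begin{pmatrix}S&1\\1&S'\end{pmatrix},\qquad
S=U^{\T}QU,\quad S'=U'Q^{-1}U'^{\T}.
\]
Lemma~\ref{Lemma:FFT}(b) gives the following description.

\begin{Lemma}\label{Lemma:Gram}
Consider the pairs $(S,S')$ of symmetric $2m\times2m$ matrices for which $M$
has at most $p$ positive and at most $q$ negative eigenvalues. The outer
component of type $(p,q;r,m)$ is the Hausdorff quotient of this set by
\begin{itemize}
\item the action
$(S,S')\mapsto(g^{\T}Sg,\ g^{-1}S'(g^{\T})^{-1})$ of $g\in\GL_m(\C)$,
\item the involution $\sigma(S,S')=(S',S)$, and
\item if $p=q$, the involution $\nu(S,S')=(-S,-S')$.
\end{itemize}
\end{Lemma}

\subsection{The case $m=1$}

Write $S=h+s$ and $S'=h'+s'$, where $h,h'$ are real scalars and $s,s'$ are
traceless. We view $s$ and $s'$ as complex numbers, so that $S$ has eigenvalues
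$h\pm|s|$. The group $\C^*$ rotates $s$ and $s'$ simultaneously and rescales
$(S,S')$ to $(\mu S,\mu^{-1}S')$, $\mu>0$. The Hausdorff quotient by the
rescalings is the slice where the operator norms agree:
\begin{equation}\label{eqn:slice}
|h|+|s|=|h'|+|s'|.
\end{equation}
On this slice $h$, $h'$ and $w=s\overline{s'}$ determine $(s,s')$ up to
rotation. So the space of all pairs, divided by $\C^*$, is $\R^4$, with
coordinates
\[
t=\tfrac12(h+h'),\qquad x=\tfrac12(h-h'),\qquad w\in\C.
\]
In these coordinates $\sigma(t,x,w)=(t,-x,\bar w)$ and
$\nu(t,x,w)=(-t,-x,w)$. Let $\lambda_1\geq\dots\geq\lambda_4$ be the
eigenvalues of $M$ on the slice. They are continuous functions on $\R^4$.

\begin{Lemma}\label{Lemma:graphs}
There are continuous functions $f_1\leq f_2\leq f_3\leq f_4$ of $(x,w)$ such
that $\lambda_j$ has the same sign as $t-f_j(x,w)$.
\end{Lemma}

\begin{proof}
Fix $(x,w)$ and let $t$ increase. While $h,h'\geq0$, or while $h,h'\leq0$, the
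difference $|s|-|s'|$ is constant by \eqref{eqn:slice}. So we may keep $s$ and
$s'$ constant, and $M$ grows by a multiple of the identity. In particular $M$
is negative definite for $t\ll0$ and positive definite for $t\gg0$.

Suppose that $h\geq0\geq h'$; the opposite case is symmetric. Then
$|s'|-|s|=2t$ and $|s||s'|$ is constant. If $s=s'=0$, then
$\det M=(1-hh')^2\neq0$. Near any other point of this interval we can write
$(s,s')=(\mu^{-1}s_0,\mu s_0')$, with $s_0,s_0'$ constant and $\mu(t)>0$
increasing. Then $M$ is congruent to the matrix of the pair
\[
(\mu S,\mu^{-1}S')=(\mu h+s_0,\ \mu^{-1}h'+s_0').
\]
Because of the signs of $h$ and $h'$, both $\mu h$ and $\mu^{-1}h'$ increase
strictly. Hence so do all eigenvalues of the congruent matrix.

Thus at each of its zeros $\lambda_j$ passes from negative to positive values.
So it has exactly one zero $f_j(x,w)$ on the line, and the change of sign
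implies that $f_j$ is continuous.
\end{proof}

Put $f_j=-\infty$ for $j\leq0$ and $f_j=+\infty$ for $j\geq5$. By
Lemmas~\ref{Lemma:Gram} and~\ref{Lemma:graphs}, the component is the quotient
of the region
\begin{equation}\label{eqn:region}
f_{4-q}(x,w)\leq t\leq f_{p+1}(x,w)
\end{equation}
by $\sigma$, and also by $\nu$ if $p=q$. The functions $f_j$ are
$\sigma$-invariant and satisfy $f_j(-x,w)=-f_{5-j}(x,w)$.

Since $\rk M=2+\rk(1-SS')$, we have $f_1<f_3$ everywhere. Two consecutive
graphs meet only where $S'=S^{-1}$, and there $M$ has the signature of $S$.
Using \eqref{eqn:slice} and $S^{-1}=(h-s)/(h^2-|s|^2)$, we find
\begin{equation}\label{eqn:pinch}
\{f_1=f_2\}=\{x=0,\ w\in(-\infty,0]\},\qquad \{f_2=f_3\}=\{w=1+x^2\}.
\end{equation}

\paragraph{The case $p<q$.}
The involution $\sigma$ is a rotation by $\pi$ of the space of $(x,w)$, so the
quotient of that space is again $\R^3$. If $n=3$, then $4-q=p+1$, the region
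\eqref{eqn:region} is a graph, and the component is $\R^3$. If $q\geq4$, the
component is $\R^4_+$ for $p\leq3$ and $\R^4$ for $p\geq4$. If $(p,q)=(2,3)$,
it is $\R^3\times[0,1]$, because $f_1<f_3$.

There remains $(p,q)=(1,3)$. By \eqref{eqn:pinch}, near a point with $x=0$ and
$w<0$ the component is homeomorphic to
$\R\times\{(v,t)\in\R^2\times\R\mid0\leq t\leq|v|\}$. The second factor is the
cone over an annulus, so the local homology is nonzero in degree $3$. As the
component has dimension $4$ near this point, it is not a manifold.

\paragraph{The case $p=q$.}
Put $y=\operatorname{Im}w$ and $u=\operatorname{Re}w-1-x^2$. The group
$\langle\sigma,\nu\rangle$ fixes $u$ and acts on $(t,x,y)$ by changing an even
number of signs. An affine change of $t$ on each vertical segment identifies
\eqref{eqn:region} equivariantly with
\[
W=\R^4\ \ (p\geq4),\qquad W=\{|t|\leq1\}\ \ (p=3),\qquad
W=\{t^2\leq u^2+y^2\}\ \ (p=2),
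\]
where we used \eqref{eqn:pinch} in the last case. The quotient is the double of
$W_+=W\cap\{t,x,y\geq0\}$ along $\{txy=0\}$. For $p\geq4$ this double is
$\R^4$.

For $p=3$, the strip $\{y\geq0,\ 0\leq t\leq1\}$ is homeomorphic to a quadrant,
with $\{ty=0\}$ as one of its edges. For $p=2$, the set
$\{t,y\geq0,\ t^2\leq u^2+y^2\}$ is the cone over a quadrilateral, and
$\{ty=0\}$ is the cone over three of its sides. So in both cases
$W_+\cong\R\times[0,+\infty)^3$, and $\{txy=0\}$ corresponds to two of the
three faces. The double is $\R^4_+$.

\subsection{The case $m\geq2$}

We prove that these components are not manifolds when $r\geq1$.

Assume first that $r\leq2m$. Take $Q$ diagonal, and let $\alpha$ be a diagonal
involution with eigenspaces of dimensions $p_0=\lfloor n/2\rfloor$ and
$q_0=\lceil n/2\rceil$. Let $\kappa$ be the polarity of the form
$Q_0=Q\alpha$. Then $\alpha\kappa$ is the polarity of $Q$. Since $r\geq1$, we
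can find $m$ mutually orthogonal definite planes for $Q_0$. Hence $\OO(Q_0)$
contains a matrix $\beta$ with the prescribed multiplicities.

Again because $r\geq1$, the class of $\beta$ in the complex orthogonal group of
$Q_0$ is a single orbit of the identity component. So the
$\SO(Q_0)$-conjugates of $\beta$ are Zariski dense in it. Absolute
irreducibility of $\langle\beta,\alpha\beta\alpha\rangle$ is a Zariski open
condition. It holds somewhere on this class by
Corollary~\ref{Cor:irreducible}, as the type $(p_0,q_0;r,m)$ satisfies
\eqref{eqn:gamma}. We may therefore assume that it holds for
$\beta\in\OO(Q_0)$.

Define $\rho(a)=\alpha\kappa$ and $\rho(b)=\beta$. This representation lies in
our component, commutes with $\kappa$, and is absolutely irreducible on
$\Gamma_2$. The space $\mathfrak q$ consists of the traceless
$Q_0$-self-adjoint matrices, and $\rho(a)$ acts on it by $-\mathrm{Ad}_\alpha$.
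Thus
\[
c=\tfrac12n(n+1)-p_0q_0-\tfrac12r(r+1)-m^2\ \geq\ rm-\tfrac14r^2+m\ \geq\
\tfrac12rm+m\ \geq\ 3,
\]
and Lemma~\ref{Lemma:singular} applies.

Assume finally that $r>2m$. Choose $p'\leq p$ and $q'\leq q$ with $p'+q'=4m$ as
follows: take $p'=q'=2m$ if $p=q$, and $p'=\min(p,2m-1)$ otherwise. By
Lemma~\ref{Lemma:Gram}, the locus where $M$ is nondegenerate of signature
$(p',q')$ is a common open subset of the outer components of types $(p,q;r,m)$
and $(p',q';2m,m)$. It contains the singular point just constructed in the
latter. Indeed, the $4m$ columns of $U$ and $Q^{-1}U'^{\T}$ span the sum of the
images of $\rho(b)-1$ and $\rho(aba)-1$. This subspace is
$\Gamma_2$-invariant, so it is all of $\R^{4m}$, and $M$ is nondegenerate.

This completes the proof of Theorem~\ref{Thm:manifolds}. \qed

\end{document}
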